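\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the large deviation principle for the\\ stochastic heat equation on $\R$ with $u\log|u|$ drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Shang and Zhai proved a small-noise large deviation principle in $C([0,T],C_{tem})$ for the reaction-diffusion equation on $\R$ driven by space-time white noise. They treat two cases: Lipschitz coefficients, and a locally log-Lipschitz drift with a bounded Lipschitz diffusion coefficient. We give one short proof for both. A single weighted convolution estimate, used twice, shows that an explicit Euler scheme converges in moments of order $1/\eps$. This gives the solution, the skeleton and the large deviation principle at once. Boundedness of the diffusion coefficient is not needed.
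\end{abstract}

\section{Introduction}

Fix $T>0$. Let $Q=[0,T]\times\R$ and $\HH=L^2(Q)$, and write points of $Q$ as $z=(t,x)$ and $w=(s,y)$. The space $C_{tem}$ consists of the continuous functions on $\R$ that are $O(e^{\lambda|x|})$ for every $\lambda>0$. For functions on $Q$ put
\[
|f|_\lambda=\sup_{z\in Q}e^{-\lambda|x|}|f(z)|,\qquad
\rho(f,g)=\sum_{j\ge1}2^{-j}\min(1,|f-g|_{1/j}).
\]
The Polish space $E=C([0,T],C_{tem})$ is the set of continuous $f$ with $|f|_\lambda<\infty$ for all $\lambda>0$, and $\rho$ induces its topology.

We study the equation $\partial_tu=\frac12\partial_x^2u+b(u)+\sigma(u)\xi$, $u(0,\cdot)=u_0\in C_{tem}$, in its mild form
\begin{equation}\label{eq}
u=U+\Psi u,\qquad \Psi f(z)=\int_Q G_z\,b(f)\,dw+\int_Q G_z\,\sigma(f)\,d\xi .
\end{equation}
Here $G_z(w)=(2\pi(t-s))^{-1/2}e^{-(x-y)^2/(2(t-s))}\mathbf 1_{s<t}$ is the heat kernel, and $U\in E$ is the heat flow of $u_0$. There are two kinds of forcing $\xi$.
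\begin{itemize}
\item \emph{The stochastic equation:} $d\xi=\sqrt\eps\,dW$, where $0<\eps\le1$ and $W$ is a space-time white noise with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. A solution is adapted, has paths in $E$, and satisfies \eqref{eq} almost surely at each $z$.
\item \emph{The skeleton equation:} $d\xi=h\,dw$ with $h\in\HH$. A solution is an element of $E$ satisfying \eqref{eq}.
\end{itemize}

\begin{theorem}\label{main}
Let $u_0\in C_{tem}$. Suppose that for some $c$ and all real $a\ne a'$,
\begin{align}
|b(a)-b(a')|&\le c|a-a'|\Big(1+\log_+\frac1{|a-a'|}+\log_+(|a|\vee|a'|)\Big),\label{H}\\
|\sigma(a)-\sigma(a')|&\le c|a-a'|.\notag
\end{align}
Then the stochastic equation has a unique solution $u^\eps$, and the skeleton equation has a unique solution $u^h$. The function
\[
I(f)=\inf\{\tfrac12|h|_\HH^2:\ h\in\HH,\ u^h=f\}\qquad(\inf\emptyset=\infty)
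\]
has compact level sets in $E$. For all closed $\mathcal C\subset E$ and open $\mathcal O\subset E$,
\[
\limsup_{\eps\to0}\eps\log\PP(u^\eps\in\mathcal C)\le-\inf_{\mathcal C}I,\qquad
\liminf_{\eps\to0}\eps\log\PP(u^\eps\in\mathcal O)\ge-\inf_{\mathcal O}I .
\]
\end{theorem}

Condition \eqref{H} holds for every Lipschitz $b$, and for $b(a)=a\log|a|$.

\paragraph{Previous results.}
Li, Shang and Zhai \cite{LSZ} proved this large deviation principle (LDP) when either (i) $b$ and $\sigma$ are Lipschitz, or (ii) $b$ satisfies \eqref{H} and $\sigma$ is Lipschitz and \emph{bounded}. Well-posedness of the stochastic equation is due to Shiga \cite{Shiga} in case (i), and to Shang and Zhang \cite{SZ} in case (ii).

To my knowledge, \cite{LSZ} contains the only proof that covers (ii). It constructs the skeleton by mollification and compactness. It then verifies the two conditions of the weak convergence method \cite{BDM}, separately in cases (i) and (ii), using two nonlinear Gronwall inequalities and the maximal inequalities of \cite{SZ}. Later LDPs also go through controlled equations and do not contain (ii). Zhang and Qian \cite{ZQ} treat locally Lipschitz coefficients of linear growth on $\R$, and Salins and Theewis \cite{ST} treat Lipschitz coefficients on the torus. For well-posedness with superlinear drift in other settings, see \cite{DKZ,Salins,CFHS}.

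\paragraph{What is new.}
The main contribution is the proof. It treats both cases and both equations in a single argument, and takes no result from \cite{LSZ} or \cite{SZ}. It needs no variational representation, Girsanov or Yamada--Watanabe theorem, controlled stochastic equation, factorization method or Gronwall inequality. It also removes the boundedness of $\sigma$ in (ii), for well-posedness as well as for the LDP. For instance, it allows $b(a)=a\log|a|$ and $\sigma(a)=a$ with any $u_0\in C_{tem}$.

Several ingredients have precedents. Proving an LDP by Euler approximation is classical \cite[\S5.6]{DZ}, and was done for non-Lipschitz SDEs in \cite{FZ,BHO}. Moments of order $1/\eps$ are used for exponential estimates in \cite{XZ}, and weighted pointwise moment norms in \cite{FK}. The weight $\exp(\lambda|x|e^{\beta t})$ comes from \cite{SZ}; related weights appear in \cite{HL,Salins}. Here the weight also depends on the order of the moment, which permits unbounded $\sigma$, and a second weight of the same kind gives stability.

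\paragraph{Standard tools.}
Besides basic stochastic integration and Kolmogorov's continuity theorem, we use three textbook facts.
\begin{enumerate}
\item[(A)] \emph{Burkholder's inequality} \cite{CK}, \cite[Appendix B]{K}. For a continuous local martingale $M$ with $M_0=0$, and $r\ge2$, we have $\|M_T\|_{L^r}^2\le4r\|\langle M\rangle_T\|_{L^{r/2}}$.
\item[(B)] If $Z_1,Z_2,\dots$ are independent standard Gaussians, then $(\sqrt\eps Z_i)_i$ satisfies the LDP in the product space $\R^\N$ with good rate function $J(\alpha)=\frac12\sum\alpha_i^2$. This is the finite-dimensional Gaussian LDP together with \cite[Theorem 4.6.1]{DZ}.
\item[(C)] \emph{Approximate contraction} \cite[Theorem 4.2.23]{DZ}. Let $\alpha^\eps$ satisfy the LDP in a Hausdorff space $\mathcal X$ with good rate function $J$. Let $(S,\rho)$ be a separable metric space, $F_n:\mathcal X\to S$ continuous, $F:\mathcal X\to S$ measurable, and $X^\eps$ random elements of $S$. Suppose that $F_n\to F$ uniformly on each level set of $J$, and that for all $\delta>0$,
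\[
\lim_{n\to\infty}\limsup_{\eps\to0}\eps\log\PP\big(\rho(X^\eps,F_n(\alpha^\eps))>\delta\big)=-\infty .
\]
Then $X^\eps$ satisfies the LDP with good rate function $f\mapsto\inf\{J(\alpha):F(\alpha)=f\}$.
\end{enumerate}

\section{One norm for both equations}

We solve \eqref{eq} for all forcings simultaneously. A \emph{variable} $X$ is a family of real random variables $X^\eps$, $0<\eps\le1$, together with real numbers $X^h$, $h\in\HH$. A \emph{field} $f$ is a family of progressively measurable random fields $f^\eps$ and Borel functions $f^h$ on $Q$. All operations act componentwise, with $d\xi=\sqrt\eps\,dW$ in component $\eps$ and $d\xi=h\,dw$ in component $h$.

From now on $p\ge2$ and $0<\lambda\le1$. Define
\[
\|X\|_p=\sup_{0<\eps\le1}\|X^\eps\|_{L^{p/\eps}(\PP)}\ \vee\sup_{|h|_\HH^2\le p}|X^h|,
\qquad
\|f\|_{p,\lambda}=\sup_{z\in Q}e^{-\lambda|x|}\|f(z)\|_p .
\]
A field is \emph{tempered} if all its norms $\|f\|_{p,\lambda}$ are finite. A set of fields is \emph{bounded} if each of these norms is bounded on it.

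The norm $\|X\|_p$ is increasing in $|X|$ and in $p$, and is countably subadditive. Moreover,
\begin{equation}\label{norm}
\|1\|_p=1,\qquad \|X^2\|_p\le\|X\|_{2p}^2,\qquad
\Big\|\max_{i\le m}|X_i|\Big\|_p\le m^{1/p}\max_{i\le m}\|X_i\|_p .
\end{equation}
For the last inequality, bound $\max_i|X_i^\eps|^{p/\eps}$ by the sum and use $m^{\eps/p}\le m^{1/p}$.

If $\|f(w)\|_p\le\gamma(w)$ for a Borel function $\gamma$, then
\begin{equation}\label{int}
\Big\|\int f\,dw\Big\|_p\le\int\gamma\,dw,\qquad
\Big\|\int f\,d\xi\Big\|_p^2\le4p\int\gamma^2\,dw .
\end{equation}
The first bound is Minkowski's inequality. In component $h$, the second is Cauchy--Schwarz. In component $\eps$, it follows from (A) with $r=p/\eps$ and Minkowski's inequality: the factor $\eps$ in the quadratic variation cancels the $1/\eps$ in $r$.

We record two elementary properties of the heat kernel. For $a\ge0$ and $r=t-s>0$, Gaussian integration gives
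\begin{equation}\label{G1}
\int_\R G_z(w)e^{a|x-y|}\,dy\le2e^{a^2r/2},\qquad
\int_\R G_z(w)^2e^{2a|x-y|}\,dy\le\frac{e^{a^2r}}{\sqrt{\pi r}} .
\end{equation}
The Fourier transform of $G_z$ in $y$ is $e^{i\zeta x-(t-s)\zeta^2/2}\mathbf 1_{s<t}$. Plancherel's identity and integration in $s$ give the classical bound
\[
|G_z-G_{z'}|_\HH^2\le C\int_\R\min\big(\zeta^{-2},\,|t-t'|+|x-x'|^2\big)\,d\zeta
\le C\big(|t-t'|^{1/2}+|x-x'|\big).
\]
Since $|G_z|_\HH$ is bounded, it follows that
\begin{equation}\label{G2}
|G_z-G_{z'}|_\HH\le C|z-z'|^{1/4}\qquad(z,z'\in Q).
\end{equation}

Finally, fix the constants
\[
L=\max(1,3c,|b(0)|,|\sigma(0)|),\qquad \beta=(100Le^{2T})^4,\qquad \theta=e^{-\beta T}.
\]
They do not depend on $p$ or $\lambda$. We use \eqref{H} only in the following form:
\begin{equation}\label{b}
|b(a)-b(a')|\le Lk|a-a'|+Le^{-k}(1+a^2+a'^2)\qquad\text{for every }k\ge1 .
\end{equation}
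To see this, put $r=|a-a'|$ and $m=|a|\vee|a'|$. Since $\log_+\nu\le k+e^{-k}\nu$ for $\nu\ge0$, the right side of \eqref{H} is at most $3ckr+ce^{-k}(1+rm)$, and $rm\le2m^2$.

\section{Three estimates}

The first lemma is the main estimate. A weight whose logarithm grows at rate $\beta k$ absorbs a factor $k$ in the drift.

\begin{lemma}[Weights]\label{weight}
Let $\ell,k:Q\to\R$ be continuous and $1$-Lipschitz in $x$, with $\partial_t\ell=\beta k$ and $k\ge p^2$. Fix $z\in Q$ and $B\ge0$. Suppose that the fields $f,g$ satisfy
\[
\|f(w)\|_p\le LB\,k(w)e^{\ell(w)},\qquad \|g(w)\|_p\le LB\,e^{\ell(w)}\qquad\text{whenever }s<t.
\]
Then
\[
\Big\|\int G_zf\,dw+\int G_zg\,d\xi\Big\|_p\le\frac B{25}\,e^{\ell(z)} .
\]
\end{lemma}

\begin{proof}
As $k\ge1$, we have $k(s,y)\le k(s,x)e^{|x-y|}$. Hence
$k(w)e^{\ell(w)}\le e^{2|x-y|}\beta^{-1}\partial_se^{\ell(s,x)}$, and \eqref{G1} gives
\[
\int G_z\,ke^\ell\,dw\le2e^{2T}\beta^{-1}e^{\ell(z)} .
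\]
Next, $\ell(w)\le\ell(z)-\beta p^2(t-s)+|x-y|$ for $s<t$, so \eqref{G1} also gives
\[
4p\int G_z^2e^{2\ell}\,dw\le4p\,e^Te^{2\ell(z)}\int_0^\infty\frac{e^{-2\beta p^2r}}{\sqrt{\pi r}}\,dr
=\frac{4e^T}{\sqrt{2\beta}}\,e^{2\ell(z)} .
\]
By \eqref{int}, the norm in question is at most $4LBe^{2T}\beta^{-1/4}e^{\ell(z)}=Be^{\ell(z)}/25$.
\end{proof}

\begin{lemma}[Stability]\label{stab}
Let $f,g$ be tempered fields with $\|f\|_{2p,\lambda/2},\|g\|_{2p,\lambda/2}\le M$, where $M\ge1$. Suppose that for some $\eta\ge0$ and all $z$,
\[
\|f(z)-g(z)\|_p\le\|\Psi f(z)-\Psi g(z)\|_p+\eta e^{\lambda|x|}.
\]
Then $\|f-g\|_{p,\lambda}\le e^{-K}\big(M^2+2\eta e^{K/\theta}\big)$ for every $K\ge p^2$.
\end{lemma}

\begin{proof}
Take $k=Ke^{\beta(T-t)}$ and $\ell=\lambda|x|-k$. These are admissible in Lemma~\ref{weight}, and $K\le k\le K/\theta$. The number $N=\sup_ze^{-\ell(z)}\|f(z)-g(z)\|_p$ is finite. By \eqref{b} and \eqref{norm}, at every point $w$,
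\[
\|b(f)-b(g)\|_p\le LkNe^\ell+3LM^2e^{-k+\lambda|y|}\le L(N+3M^2)ke^\ell .
\]
Also $\|\sigma(f)-\sigma(g)\|_p\le LNe^\ell$. Lemma~\ref{weight} and the hypothesis now give
\[
N\le\frac{N+3M^2}{25}+\eta e^{K/\theta}.
\]
Thus $N\le M^2+2\eta e^{K/\theta}$. Finally, $\|f-g\|_{p,\lambda}\le e^{-K}N$.
\end{proof}

\begin{lemma}[Increments]\label{inc}
Let $f$ range over a bounded set of fields. For all $p,\lambda$ there is a constant $C$ such that
\[
\|\Psi f(z)-\Psi f(z')\|_p\le C|z-z'|^{1/8}e^{\lambda|x|}\qquad\text{whenever }|x'|\le|x| .
\]
\end{lemma}

\begin{proof}
By \eqref{b}, $|b(a)|+|\sigma(a)|\le C(1+a^2)$. Hence $\|b(f(w))\|_p+\|\sigma(f(w))\|_p\le Ce^{\lambda|y|/2}$. Put $\Delta=G_z-G_{z'}$. By \eqref{int}, using Cauchy--Schwarz and $\int_Qe^{-\lambda|y|}dw<\infty$ for the drift term,
\[
\|\Psi f(z)-\Psi f(z')\|_p^2\le C\int\Delta^2e^{2\lambda|y|}\,dw
\le C\,|\Delta|_\HH\,\big|\Delta e^{2\lambda|y|}\big|_\HH .
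\]
By \eqref{G2} and \eqref{G1}, this is at most $C|z-z'|^{1/4}e^{2\lambda|x|}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Below, $C$ may depend on $p,\lambda,T,L,u_0$, but not on $n$.

\subsection*{Step 1. The Euler scheme}

For $a\in\R$, let $[a]_n=\operatorname{sgn}(a)\min(2^{-n}\lfloor2^n|a|\rfloor,\,2^n)$. This rounding towards zero satisfies
\begin{equation}\label{round}
|[a]_n|\le|a|,\qquad |a-[a]_n|\le2^{-n}(1+a^2),\qquad [[a]_m]_n=[a]_n\quad(m\ge n).
\end{equation}
Write $[z]_n=([t]_n,[x]_n)$. The grid $Q_n=\{[z]_n:z\in Q\}$ has at most $C8^n$ points. Define fields $u_n,v_n$ by
\[
u_n(z)=[U(z)]_n+v_n(z),\qquad v_n(z)=\Psi u_n([z]_n).
\]

This is an explicit finite recursion. Indeed, partition $Q$ into the finitely many deterministic Borel sets $D$ on which the pair $([w]_n,[U(w)]_n)$ takes a given value $(q_D,a_D)$. Let $t_D$ be the time coordinate of $q_D$. Then $D\subset[t_D,T]\times\R$, and $u_n=a_D+v_n(q_D)$ on $D$. At a grid point $z\in Q_n$ the scheme reads
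\begin{equation}\label{rec}
v_n(z)=\sum_{D:\,t_D<t}\Big(b\big(a_D+v_n(q_D)\big)\int_DG_z\,dw+\sigma\big(a_D+v_n(q_D)\big)\int_DG_z\,d\xi\Big).
\end{equation}
The right side involves only earlier grid times. Inductively $v_n^\eps(q_D)$ is $\mathcal F_{t_D}$-measurable, which justifies taking the factor $\sigma(a_D+v_n(q_D))$ out of the stochastic integral.

\subsection*{Step 2. The scheme is bounded}

Fix $\lambda$. Choose $A\ge1$ with $|U(z)|\le\frac12e^{A+\theta\lambda|x|}$ on $Q$, and set
\[
\ell_p(z)=e^{\beta t}\big(Ap^2+\theta\lambda|x|\big).
\]
The pair $\ell=k=\ell_p$ is admissible in Lemma~\ref{weight}, and $\ell_{2p}\le4\ell_p$. We prove, by induction on the grid time $[t]_n$, that
\begin{equation}\label{growth}
\|u_n(z)\|_p\le e^{\ell_p(z)}\qquad\text{for all }p\ge2 .
\end{equation}

Suppose that \eqref{growth} holds at all $w$ with $s<[t]_n$. This is vacuous if $[t]_n=0$. At such a point, \eqref{b} with $a'=0$ and $k=8\ell_p(w)$ gives
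\[
\|b(u_n)\|_p\le L+8L\ell_pe^{\ell_p}+Le^{-8\ell_p}\big(1+e^{2\ell_{2p}}\big)\le11L\ell_pe^{\ell_p}.
\]
Also $\|\sigma(u_n)\|_p\le2Le^{\ell_p}$. Lemma~\ref{weight}, applied at $[z]_n$, gives
\[
\|v_n(z)\|_p\le\tfrac{11}{25}e^{\ell_p([z]_n)}\le\tfrac12e^{\ell_p(z)}.
\]
Since $|[U(z)]_n|\le\frac12e^{\ell_p(z)}$, this proves \eqref{growth}. Thus $\|u_n\|_{p,\lambda}\le e^{Ap^2/\theta}$. As $\lambda$ was arbitrary, the set $\{u_n\}$ is bounded.

\subsection*{Step 3. The scheme converges}

The defect of $u_n$ in equation \eqref{eq} is
\[
(u_n-U-\Psi u_n)(z)=\big([U(z)]_n-U(z)\big)+\big(\Psi u_n([z]_n)-\Psi u_n(z)\big).
\]
By \eqref{round}, $|[U]_n-U|_\lambda\le C2^{-n}$ and $|z-[z]_n|\le C2^{-n}(1+x^2)$. Lemma~\ref{inc}, with $\lambda/2$ in place of $\lambda$, therefore gives
\begin{equation}\label{defect}
\|u_n-U-\Psi u_n\|_{p,\lambda}\le C2^{-n/8}.
\end{equation}
For large $n$, apply Lemma~\ref{stab} to $u_{n+1}$ and $u_n$, with $\eta=C2^{-n/8}$ and $e^K=2^{\theta n/8}$. It gives $\|u_{n+1}-u_n\|_{p,\lambda}\le C2^{-\theta n/8}$. Subtracting $[U]_{n+1}-[U]_n$, and enlarging $C$ to cover the remaining $n$, we obtain
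\[
\|v_{n+1}-v_n\|_{p,\lambda}\le C2^{-\theta n/8}.
\]

The function $v_{n+1}-v_n$ has the same value at $z$ and at $[z]_{n+1}$, and rounding does not increase $|x|$. So the supremum defining $|v_{n+1}-v_n|_\lambda$ is a maximum over $Q_{n+1}$. By \eqref{norm}, for $p\ge48/\theta$,
\[
\big\|\,|v_{n+1}-v_n|_\lambda\big\|_p\le C8^{n/p}\,2^{-\theta n/8}\le C2^{-\theta n/16}.
\]
These bounds are summable. Hence $v_n$ converges to a field $v$ in all the norms $|\cdot|_\lambda$, for each $h$ and almost surely for each $\eps$. Moreover,
\begin{equation}\label{conv}
\big\|\,|v-v_n|_\lambda\big\|_p\le C2^{-\theta n/16}
\end{equation}
for all $\lambda$ and, by monotonicity, for all $p$. Put $u=U+v$. Then $u$ is tempered, and $\|u-u_n\|_{p,\lambda}\to0$ for all $p,\lambda$.

\subsection*{Step 4. The limit is the unique solution}

\emph{The equation.} By \eqref{b}, for every constant $k\ge1$,
\[
\|b(u)-b(u_n)\|_{p,1}\le Lk\|u-u_n\|_{p,1}+Ce^{-k},
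\]
with $C$ independent of $k$. Letting $n\to\infty$ and then $k\to\infty$ shows that the left side tends to $0$. So does $\|\sigma(u)-\sigma(u_n)\|_{p,1}$. By \eqref{int} and \eqref{G1}, $\|\Psi u(z)-\Psi u_n(z)\|_p\to0$ for all $z$ and $p$. Together with \eqref{defect}, this shows that every component of $u$ satisfies \eqref{eq}.

\emph{Continuity.} Since $v=\Psi u$, Lemma~\ref{inc} shows that $v^h$ is continuous. By Kolmogorov's theorem, it also shows that $v^\eps$ has a continuous modification. Almost surely, this modification agrees with $v^\eps$ on the countable set $\bigcup_nQ_n$. It then agrees with $v^\eps$ everywhere, because $v_n(z)=v_n([z]_n)$ implies
\[
|v(z)-v([z]_n)|\le2e^{|x|}\,|v-v_n|_1\to0 .
\]
Each path of $v_n$ takes finitely many values, so $|v|_\lambda<\infty$ for all $\lambda$. Thus $u^h\in E$, and $u^\eps\in E$ almost surely.

\emph{Uniqueness.} Let $Y,Y'$ be solutions for the same $\eps$ or the same $h$. In the first case take $p=2$, and in the second take $p=2\vee|h|_\HH^2$. For an integer $R\ge1$, let $\tau_R$ be the first time at which the continuous adapted process
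\[
t\mapsto\sup_xe^{-|x|/2}\big(|Y(t,x)|+|Y'(t,x)|\big)
\]
is at least $R$, with $\tau_R=\infty$ if there is no such time. Let $f=Y\mathbf 1_{t<\tau_R}$ and $g=Y'\mathbf 1_{t<\tau_R}$ in the given component, and $f=g=0$ in all other components. By locality of the integrals,
\[
f-g=\mathbf 1_{t<\tau_R}(\Psi f-\Psi g).
\]
Apply Lemma~\ref{stab} with $\lambda=1$, $M=R$ and $\eta=0$, and let $K\to\infty$. This gives $f(z)=g(z)$ almost surely at each $z$. On each path $\tau_R=\infty$ for large $R$, so $Y=Y'$ by continuity.

\subsection*{Step 5. Large deviations}

Only countably many functions $G_z\mathbf 1_D\in\HH$ occur in \eqref{rec} as $n$ varies. By Gram--Schmidt, there is an orthonormal basis $(e_i)$ of $\HH$ such that each of them is a \emph{finite} linear combination of the $e_i$. Put $\alpha=(\int e_i\,d\xi)_{i\ge1}$. Then $\alpha^\eps$ satisfies the LDP in (B). The map $h\mapsto\alpha^h$ is a bijection from $\HH$ onto $\{J<\infty\}$, and $J(\alpha^h)=\frac12|h|_\HH^2$.

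Let $S$ be the linear span of $E$ and the indicators of the countably many cells $\{z:[z]_n=q\}$, where $n\ge1$ and $q\in Q_n$. With the metric $\rho$, the space $S$ is separable. By \eqref{rec}, each of the finitely many values of $v_n$ is a continuous function of finitely many $\alpha_i$. This function is the same in every component. Thus
\[
U+v_n=F_n(\alpha)\qquad\text{for a continuous map }F_n:\R^\N\to S .
\]
Define $F(\alpha^h)=u^h$, and $F=0$ on $\{J=\infty\}$. By \eqref{conv} and dominated convergence in the series defining $\rho$,
\[
\delta_{n,p}:=\big\|\rho(u,F_n(\alpha))\big\|_p\to0\qquad(n\to\infty)
\]
for every $p$. This one limit contains both hypotheses of (C).
\begin{itemize}
\item In the components $h$, it says that $F_n\to F$ uniformly on $\{J\le p/2\}$. In particular, $F=\lim_n\mathbf 1_{\{J<\infty\}}F_n$ is measurable.
\item In the components $\eps$, Markov's inequality with exponent $2/\eps$ gives
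\[
\sup_{0<\eps\le1}\eps\log\PP\big(\rho(u^\eps,F_n(\alpha^\eps))>\delta\big)\le2\log(\delta_{n,2}/\delta)\to-\infty .
\]
\end{itemize}
By (C), $u^\eps$ satisfies the LDP in $S$ with the good rate function
\[
f\mapsto\inf\{\tfrac12|h|_\HH^2:u^h=f\}.
\]
This function equals $I$ on $E$ and is infinite outside $E$, so its level sets are compact subsets of $E$. Finally, $u^\eps\in E$ almost surely, and every open (closed) subset of $E$ is the intersection of $E$ with an open (closed) subset of $S$. Both large deviation bounds therefore hold in $E$. \qed

\end{document}
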